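\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Bigl\langle #1\Bigr\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Periodic global minimizers]{On triply periodic global minimizers and the phase diagram of the Ohta-Kawasaki functional}
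\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine global minimizers of the three-dimensional diffuse-interface Ohta-Kawasaki functional near the critical point, with no symmetry assumption on the competitors. On the cubic torus, for every integer $k\geq1$, there is an open set of parameters for which the minimizer is unique up to rigid motions and is a body-centred cubic crystal of $2k^3$ droplets. If $k$ has no prime factor congruent to $5$ or $7$ modulo $8$, we obtain the whole sequence predicted by Leibler (uniform state, spheres, cylinders, lamellae), with the exact transition values. We also prove that, among all periodic structures, the body-centred cubic one is the first to appear. This rests on a sharp inequality for the eigenfunctions of all flat three-tori, proved by a $p$-adic analysis of their resonances. The size of the neighborhood of the critical point depends on the torus.
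\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the shape of the global minimizers of
\begin{align}\label{eq:ok}
OK_\varepsilon(u):={}&\varepsilon\int_{\T}|\nabla u|^2\dd x+\frac1\varepsilon\int_{\T}(u^2-1)^2\dd x\nonumber\\
&+\gamma\int_{\T}\int_{\T}G(x,y)\bigl(u(x)-m\bigr)\bigl(u(y)-m\bigr)\dd x\dd y\,.
\end{align}
Here $\T$ is a flat three-dimensional torus, $G$ is the Green's function of $-\Delta$ on $\T$, $\varepsilon,\gamma>0$, and $u\in H^1(\T)$ has prescribed average $m$.

Ohta and Kawasaki \cite{OK} proposed this energy for melts of diblock copolymers. The first two terms separate the two kinds of monomers, and the third limits the size of the pure regions. The outcome is a periodic pattern which depends on the composition $m$. Near the critical point $m=0$, $\varepsilon^3\gamma=1$, Leibler's theory \cite{Lei} predicts that, as $|m|$ decreases, the uniform state is replaced by spheres on a body-centred cubic (bcc) lattice, then by hexagonally packed cylinders, and then by lamellae (see \cite{CPW} for the functional \eqref{eq:ok}). The first step is an instance of the thesis of Alexander and McTague \cite{AM} that a weakly first order crystallization should produce a bcc lattice; see \cite{KLM,GM} for reviews and criticism. These predictions are obtained by comparing a list of candidate structures.

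Rigorous identifications of periodic global minimizers mostly concern one-dimensional patterns. Periodicity on the line goes back to M\"uller \cite{Mul} and to Ren and Wei \cite{RW}. In higher dimension the energy of minimizers is uniformly distributed \cite{ACO,Spa}, and stripes are optimal for small $\gamma$ \cite{ST}, in thin domains \cite{MS}, and for related functionals \cite{DR}. Recently Reggiani \cite{Reg} proved that lamellae minimize the sharp interface energy at $m=0$ in dimensions $2$ to $7$, whenever their optimal width fits the torus.

For patterns that are periodic in three directions, the available results restrict the competitors. Building on the criterion of Acerbi, Fusco and Morini \cite{AFM}, Cristoferi \cite{Cri} constructed $1/k$-periodic critical points of the sharp interface energy which are locally minimizing under $1/k$-periodic perturbations, and approximated them by critical points of \eqref{eq:ok}. Van den Berg and Williams \cite{vdBW} rigorously computed and compared solutions with prescribed space groups. Muratov and Novaga \cite{MN} showed that bcc has the least Coulomb energy among Bravais lattices, which is relevant to the dilute regime. The optimality of the uniform state has been characterized through an implicit variational constant by Ignat and Zorgati \cite{IZ}.\\

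Our aim is to obtain such patterns as global minimizers, with arbitrarily many periods and against all competitors. The relevant parameters are
\begin{equation}\label{eq:par}
\kappa:=\Bigl(\frac\gamma\varepsilon\Bigr)^{1/4},\qquad
\rho:=6+\frac{2\bigl(\sqrt{\varepsilon^3\gamma}-1\bigr)}{m^2}\,.
\end{equation}
The main result (Theorem~\ref{thm:main}) concerns $\T^3:=\R^3/\Z^3$, with $m$ small and $\kappa$ close to $2\sqrt2\pi k$, where $k\geq1$ is an integer. It states that the global minimizer is unique up to rigid motions, is $1/k$-periodic, and is given by the following table.
\[
\begin{array}{c|c|c|c}
\rho>\rho_0&\rho_1<\rho<\rho_0&\rho_2<\rho<\rho_1&\rho<\rho_2\\ \hline
\text{uniform}&\text{bcc spheres}&\text{hexagonal cylinders}&\text{lamellae}
\end{array}
\]
The thresholds are $\rho_0=\frac{64}{45}$, $\rho_1\approx-0.88$ and $\rho_2=-\frac{12}5(7+3\sqrt6)$. We prove the whole table when $k$ has no prime factor congruent to $5$ or $7$ modulo $8$. For every $k$ we prove it in the range $\rho\geq\frac43$, which contains the order-disorder transition and an interval of the bcc phase. We know of no earlier published result in which spheres or cylinders with arbitrarily many periods are shown to minimize \eqref{eq:ok} in dimension three.

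The first transition is not an effect of the cubic shape of the box. We show in Theorem~\ref{thm:ineq} that every real nonconstant eigenfunction $w$ of the Laplacian on every flat three-torus satisfies
\begin{equation}\label{eq:sharp}
\av{w^3}^2\leq\frac{16}{45}\,\av{w^2}\av{w^4}\,,
\end{equation}
where $\av{\cdot}$ is the average, and that equality holds only for the bcc wave. The quotient $\av{w^3}^2/(\av{w^2}\av{w^4})$ determines where a structure starts to beat the uniform state. So \eqref{eq:sharp} settles the Alexander-McTague problem, quartic term included, among all periodic structures. As a consequence, the bcc crystal is still selected if one also minimizes over the period cell in a compact family (Corollary~\ref{cor:cell}).

The difficulty is that the critical eigenspace has unbounded dimension (on $\T^3$ this already happens along $k=3^j$). It carries many three- and four-wave resonances, and the latter can lower $\av{w^4}$. We handle all of them at once by arithmetic. By Hilbert reciprocity, a positive definite rational ternary form is anisotropic over some $\Q_p$. Reduction modulo $p$, or modulo $8$ if $p=2$, then gives a dichotomy (Proposition~\ref{prop:res}). Either the wave vectors have an orientation that makes the cubic term inefficient, or they split into two classes, each of which maps onto the twelve bcc wave vectors, or a subset of them, with all its resonances preserved. On one class the energy is the average of a fixed polynomial in twelve real variables, which we minimize exactly. Two ingredients have antecedents: the $2$-adic three-colouring of a rational sphere is due to Godsil and Zaks \cite{GZ}, and the triviality of four-wave resonances on a circle is the basis of Zygmund's inequality \cite{Zyg}.

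We stress that the neighborhood of the critical point in which our results hold depends on the torus, and hence on $k$. We do not treat the infinite volume limit at fixed parameters, nor the sharp interface regime of \cite{Cri,Reg}.

\section{Preliminaries}

Given a lattice $\Lambda\subset\R^3$, we identify functions on $\R^3/\Lambda$ with $\Lambda$-periodic functions. Their frequencies lie in $\Gamma:=\{\xi:\xi\cdot\Lambda\subset2\pi\Z\}$. Norms are computed with the average $\av{\cdot}$ in place of the integral, and $\|\cdot\|$ is the $L^2$ norm. For real $w$ we put
\[
N:=\av{w^2}\,,\quad T:=\av{w^3}\,,\quad Q:=\av{w^4}\,,\quad F_\rho(w):=\rho N-4T+Q\,.
\]
The quotient $T^2/N$ is understood to be $0$ if $N=0$.

\subsection{The rescaled functional}

Let $m\neq0$, write $u(x)=m\bigl(1-w(\kappa x)\bigr)$, and set $\lambda:=\sqrt{\varepsilon^3\gamma}/m^2$. Then $\av w=0$, and expanding the potential around $m$ gives
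\begin{align}
OK_\varepsilon(u)-OK_\varepsilon(m)&=\varepsilon^{-1}m^4|\T|\,\E_{\lambda,\rho}(w)\,,\nonumber\\
\E_{\lambda,\rho}(w)&:=\lambda\sum_{\xi\neq0}\bigl(|\xi|-|\xi|^{-1}\bigr)^2|\widehat w(\xi)|^2+F_\rho(w)\,.\label{eq:resc}
\end{align}
Minimizers exist by the direct method. The value of $\E_{\lambda,\rho}(w)$ does not depend on the lattice of periods used to compute it, and is invariant under isometries of $\R^3$. If $m\to0$ and $\rho$ stays bounded, then $m^2\lambda\to1$, and this leads to the following notions.

\begin{definition}
The \emph{shell} of $\Lambda$ is $\Sigma:=\{\xi\in\Gamma:|\xi|=1\}$, and $\W$ is the space of real functions with frequencies in $\Sigma$. A \emph{triangle} (respectively, a \emph{quadrilateral}) is a list of three (respectively, four) elements of $\Sigma$ with zero sum; repetitions are allowed. We call $w\in\W$ \emph{nondegenerate} if
\[
q_w(v):=\av{(\rho-12w+6w^2)v^2}>0
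\]
for all $v\in\W\setminus\{0\}$ orthogonal to $\partial_1w,\partial_2w,\partial_3w$.
\end{definition}

\subsection{The three classical phases}

Spheres, cylinders and lamellae are represented by
\begin{align*}
f_S(X)&:=4(\cos X_1\cos X_2+\cos X_2\cos X_3+\cos X_3\cos X_1)\,,\\
f_C(X)&:=2\bigl(\cos(X_1-X_2)+\cos(X_2-X_3)+\cos(X_3-X_1)\bigr)\,,\\
f_L(X)&:=2\cos(X_1-X_2)\,.
\end{align*}
Their moments $(N,T,Q)$ are $(12,48,540)$, $(6,12,90)$ and $(2,0,6)$. The periods of $f_S$ form the bcc lattice $2\pi\bigl(\Z^3\cup(\Z+\frac12)^3\bigr)$. For $J\in\{S,C,L\}$ let
\[
e_J(\rho):=\min_{a\geq0}F_\rho(af_J)\,,\qquad e:=\min\{e_S,e_C,e_L\}\,.
\]
The three minima are negative exactly for $\rho<\frac{64}{45}$, $\rho<\frac{16}{15}$ and $\rho<0$, respectively. In that case the optimal amplitude $a_J(\rho)$ is the largest root of
\begin{equation}\label{eq:amp}
\rho=24a_S-90a_S^2\,,\qquad\rho=12a_C-30a_C^2\,,\qquad\rho=-6a_L^2\,.
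\end{equation}
The next comparison is classical (see \cite{KLM}).

\begin{lemma}\label{lem:thr}
Let $\rho_0:=\frac{64}{45}$ and $\rho_2:=-\frac{12}5(7+3\sqrt6)$. The equation $e_S=e_C$ has exactly one solution $\rho_1<\rho_0$, and $\rho_1\in(-2,0)$. The least of $e_S,e_C,e_L$ is $e_S$ on $(\rho_1,\rho_0)$, $e_C$ on $(\rho_2,\rho_1)$ and $e_L$ on $(-\infty,\rho_2)$, strictly in each case. If $a>0$ and $F_\rho(af_J)=e(\rho)$, then
\begin{equation}\label{eq:range}
\tfrac2{15}<a<\tfrac25\ \ (J=S)\,,\qquad\tfrac25<a<2\ \ (J=C)\,,\qquad a>2\ \ (J=L)\,.
\end{equation}
\end{lemma}

\begin{proof}
With $a_0:=(16-8\sqrt2)/15\approx0.312$ we have
\begin{align*}
F_\rho(af_S)-F_\rho(\sqrt2af_C)&=180a^3(a-a_0)\,,\\
F_\rho(af_C)-F_\rho(\sqrt3af_L)&=36a^3(a-\tfrac43)\,.
\end{align*}
These identities give \eqref{eq:range}; the lower bound for $J=S$ follows from \eqref{eq:amp}. For $0\leq\rho<\frac{16}{15}$ we have $a_C\leq\frac25<\sqrt2a_0$, so $e_S<e_C$ on $[0,\rho_0)$. For $\rho\leq0$, \eqref{eq:amp} gives $(e_C-e_S)'=6a_C^2-12a_S^2>0$, and $e_C<e_S$ at $\rho=-2$, where $a_S=\frac13>a_0$. Finally, for $\rho<0$ we have $e_C-e_L=12a_C^2(5a_C^2-8a_C+2)$ with $a_C>\frac25$. This changes sign only at $a_C=(4+\sqrt6)/5$, that is, at $\rho_2$.
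\end{proof}

\begin{definition}
For $\rho>\rho_0$ we set $w_\rho:=0$. For $\rho<\rho_0$, $\rho\neq\rho_1,\rho_2$, we set $w_\rho(x):=a_J(\rho)f_J(x/\sqrt2)$, where $J$ is the phase selected by Lemma~\ref{lem:thr}. Two functions are \emph{congruent} if one is the composition of the other with an isometry of $\R^3$.
\end{definition}

\subsection{Results about quadratic forms}

A quadratic form is \emph{anisotropic} if it has no nontrivial zero. We need the following facts from \cite[Chapter IV]{Ser}.
\begin{itemize}
\item[(Q1)] A positive definite ternary form over $\Q$ is anisotropic over $\Q_p$ for at least one prime $p$ (\S3.2).
\item[(Q2)] An anisotropic ternary form over $\Q_2$ is equivalent to a nonzero multiple of $x_1^2+x_2^2+x_3^2$ (\S\S2.2--2.3).
\item[(Q3)] For $p$ odd, an anisotropic form over $\F_p$ has rank at most $2$. If the rank is $2$, it is equivalent to the norm form of $\F_{p^2}$ (\S1.7).
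\end{itemize}

\section{Resonances and amplitudes}

Let $\B$ be the set of the twelve vectors $(0,\pm1,\pm1)$, $(\pm1,0,\pm1)$, $(\pm1,\pm1,0)$. The \emph{colour} of $b\in\B$ is the position of its zero entry. Colours and coordinates are indexed modulo $3$.

\subsection{The arithmetic of the shell}

\begin{proposition}\label{prop:res}
Let $\Sigma$ be the shell of an arbitrary lattice, and assume that it contains a triangle. Then one of the following holds.
\begin{itemize}
\item[(A)] There is an odd map $\Theta:\Sigma\to\{\pm1\}$ which is constant on each triangle and has product $1$ on each quadrilateral.
\item[(B)] There are an odd map $\varpi:\Sigma\to\B$ and an even map $\theta:\Sigma\to\Z/2\Z$ with these properties. On each triangle, $\theta$ is constant and $\sum\varpi=0$. On each quadrilateral, $\sum\theta=0$; moreover $\sum\varpi=0$ if $\theta$ is constant on it, or if two of the four values of $\varpi$ coincide.
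\end{itemize}
\end{proposition}

\begin{proof}
Consider the real quadratic forms on $\Gamma\cong\Z^3$ which equal $1$ on $\Sigma$. They form an affine space defined by equations with integer coefficients, and one of them is positive definite. Hence there is a positive definite \emph{rational} form $q$ with $q=1$ on $\Sigma$. By (Q1), $q$ is anisotropic over some $\Q_p$.

\emph{Step 1: $p$ odd.} Diagonalize $q=q_0(x)+pq_1(y)$ over $\Q_p$, where $q_0$ and $q_1$ have unit coefficients. By Hensel's lemma both are anisotropic modulo $p$. So the valuation of $q_0(x)$ is twice the least valuation of a coordinate of $x$, and likewise for $q_1$. Thus $q=1$ forces $x$ and $y$ to be integral and $q_0(x)\equiv1$ modulo $p$. By (Q3), the reduction of $x$ gives an additive map $\zeta$ from the group generated by $\Sigma$ to $\F_{p^2}$, with $\zeta^{p+1}=1$ on $\Sigma$.

On a triangle or a quadrilateral we have $\sum\zeta_j=0$ and, raising to the power $p$, also $\sum\zeta_j^{-1}=0$. For a triangle this gives $\prod(X-\zeta_j)=X^3-\zeta_1\zeta_2\zeta_3$, so the cubes $\zeta_j^3$ coincide. For a quadrilateral $\prod(X-\zeta_j)$ is even, so the $\zeta_j$ form two opposite pairs. Then (A) holds with $\Theta:=\Theta_0(\zeta^3)$, for any odd map $\Theta_0:\F_{p^2}^*\to\{\pm1\}$.

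\emph{Step 2: normal form for $p=2$.} By (Q2) there is an additive map $K:\Gamma\to\Q_2^3$ such that $K\cdot K$ takes a constant value $n\neq0$ on $\Sigma$. After multiplying $K$ by a power of $2$, the valuation of $n$ is $0$ or $1$. A sum of three squares in $\Z_2$, not all even, is not divisible by $4$. Hence $K(\Sigma)\subset\Z_2^3$. On a triangle $n=-2K^1\cdot K^2$, so $n\equiv2\pmod4$.

It follows that each $K\in K(\Sigma)$ has exactly one even coordinate $K_c$, and we call $c$ its colour. By parity, a triangle has three different colours, while a quadrilateral has either a single colour, or two colours occurring twice each. We claim that
\begin{equation}\label{eq:four}
\text{the four vectors of a quadrilateral are not all congruent modulo $4$.}
\end{equation}
Otherwise the vectors $P^j:=(K^1+K^j)/2$, $j=2,3,4$, are integral and congruent to $K^1$ modulo $2$, so that $P^j\cdot P^j\equiv2\pmod4$. They are pairwise orthogonal: for instance, $(K^1+K^2)\cdot(K^1+K^3)=\frac12(K^4\cdot K^4-n)=0$. So $\det(P^2,P^3,P^4)^2$ has valuation $3$, which is absurd.

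An odd $s\in\Z_2$ satisfies $s\equiv\pm1+4\eta\pmod8$ for a unique $\eta\in\{0,1\}$, and then $s^2\equiv1+8\eta\pmod{16}$. Therefore $n$ determines both $K_c$ modulo $4$ and the parity of $\eta(K_{c+1})+\eta(K_{c+2})$. If the latter is odd, we replace $K$ by the additive map $(K_i+4K_{i-1})_i$. This changes $\eta(K_{c+2})$, and does not change $\eta(K_{c+1})$ or $K$ modulo $4$. From now on we only use additivity, \eqref{eq:four}, and the fact that the two odd coordinates of each $K$ have the same $\eta$.

\emph{Step 3: the case $K_c\equiv2\pmod4$.} There are signs $\epsilon_i$ with $K_c\equiv2\epsilon_c$ and $K_i\equiv\epsilon_i+4\eta$ for $i\neq c$, modulo $8$. We check (A) for the odd map $\Theta:=(-1)^\eta\epsilon_1\epsilon_2\epsilon_3$. Superscripts label the vertices.

Take a triangle whose $j$-th vertex has colour $j$, and let $\{i,j,l\}=\{1,2,3\}$. The $i$-th coordinate gives
\[
2\epsilon^i_i+\epsilon^j_i+\epsilon^l_i+4(\eta^j+\eta^l)\equiv0\pmod8\,.
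\]
Hence $\epsilon_i^j=\epsilon_i^l=:s_i$ and $\epsilon_i^i=-s_i(-1)^{\eta^j+\eta^l}$. So $\Theta^i=-s_1s_2s_3(-1)^{\eta^1+\eta^2+\eta^3}$ does not depend on $i$.

For a quadrilateral put $H:=\sum_j\eta^j$ and $E_i:=\prod_j\epsilon_i^j$, so that $\prod\Theta=(-1)^HE_1E_2E_3$. Note that $E_i=1$ when $\sum_j\epsilon_i^j$ is divisible by $4$. If all colours are $1$, this is the case for every $i$. Moreover $H$ is even, since otherwise $\sum_j\epsilon^j_2$ and $\sum_j\epsilon^j_3$ both equal $\pm4$, against \eqref{eq:four}. If the colours are $1,1,2,2$, then $E_3=1$. The first coordinate gives $\epsilon_1^3=-\epsilon_1^4$ and $\epsilon_1^1\epsilon_1^2=-(-1)^{\eta^3+\eta^4}$, so $E_1=(-1)^{\eta^3+\eta^4}$. Similarly $E_2=(-1)^{\eta^1+\eta^2}$. In both cases $\prod\Theta=1$.

\emph{Step 4: the case $K_c\equiv0\pmod4$.} Let $\varpi\in\B$ be congruent to $K$ modulo $4$. Then $(K-\varpi)/4$ has, modulo $2$, an entry $\zeta$ in position $c$ and the entry $\eta$ in the other two positions. We check (B) with the even map $\theta:=\zeta+\eta$. On a triangle or a quadrilateral, $\sum\varpi\in4\Z^3$, and $\sum(K-\varpi)/4\equiv\sum\varpi/4\pmod2$.

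On a triangle the entries of $\sum\varpi$ lie in $[-2,2]$, so they vanish. Then $\zeta^i=\eta^j+\eta^l$, and $\theta^i=\eta^1+\eta^2+\eta^3$ for each $i$.

On a quadrilateral of colour $1$ we have $\sum\varpi=(0,4s,4s')$ with $|s|,|s'|\leq1$, and $\sum\zeta=0$, $\sum\eta\equiv s\equiv s'$. By \eqref{eq:four}, $s=s'=0$. Thus $\sum\varpi=0$ and $\sum\theta=0$.

If the colours are $1,1,2,2$, then $\sum\varpi=(0,0,4s)$ with $|s|\leq1$. In particular $\varpi^1\neq\varpi^2$ and $\varpi^3\neq\varpi^4$, so the four values of $\varpi$ are distinct. The three coordinates give, modulo $2$,
\[
\zeta^1+\zeta^2=\eta^3+\eta^4\,,\qquad\zeta^3+\zeta^4=\eta^1+\eta^2\,,\qquad\textstyle\sum\eta=s\,.
\]
Hence $\theta^1+\theta^2=\theta^3+\theta^4=s$. So $\sum\theta=0$, and $s=0$ if $\theta$ is constant.
\end{proof}

\begin{lemma}\label{lem:cubic}
Let $\Lambda=2\sqrt2\pi k\,\Z^3$, where $k$ has no prime factor congruent to $5$ or $7$ modulo $8$. Then {\rm(B)} holds with $\theta\equiv0$.
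\end{lemma}

\begin{proof}
We can apply Step 4 above to $K=\sqrt2\,\xi=(x,y,z)/k$, where $x,y,z$ are integers with $x^2+y^2+z^2=2k^2$. If $k$ is even, so are $x,y,z$; hence we may assume that $k$ is odd. Permutations and changes of sign of the coordinates do not affect $\theta$. So we may write $K=(4\zeta,1+4\eta,1+4\eta')$ with $\zeta,\eta,\eta'\in\Z_2$, and then $\eta+\eta'=-2(\zeta^2+\eta^2+\eta'^2)$. The numbers
\[
A:=\frac{2k+y+z}4=k(1+\eta+\eta')\,,\qquad B:=k-A
\]
are nonnegative integers, $A$ is odd, and $AB=2(x/4)^2+((y-z)/4)^2$.

Let $\ell\equiv5,7\pmod 8$ be prime. It does not divide both $A$ and $B$. Since $-2$ is not a square modulo $\ell$, it divides $AB$ to an even power when $B\neq0$. In all cases it divides $A$ to an even power. Therefore $A$, $k$ and $A/k$ are congruent to $1$ or $3$ modulo $8$. On the other hand $A/k\equiv1-2\zeta^2-4\eta^2\pmod8$, because $\eta\equiv\eta'\pmod2$. This forces $\zeta\equiv\eta\pmod2$.
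\end{proof}

\subsection{The amplitude polynomial}

For $z=(z_b)_{b\in\B}\in\C^\B$ with $z_{-b}=\overline{z_b}$, let
\[
f_z(X):=\sum_{b\in\B}z_be^{ib\cdot X}\,,\qquad V_\rho(z):=F_\rho(f_z)\,,
\]
and denote by $N(z),T(z),Q(z)$ the moments of $f_z$. The \emph{orbit} of $z$ is the set of coefficient vectors of the translates of $f_z$. We say that $z$ is \emph{of type $J$} if $f_z$ is obtained from some $af_J$, $a>0$, by a translation and a signed permutation of the coordinates.

Let $\mathbf e(s):=(\cos s,\sin s)^\top$. There are real $2\times2$ matrices $M_c$ such that
\[
f_z(X)=2\sum_c\mathbf e(X_{c+1})^\top M_c\,\mathbf e(X_{c+2})\,.
\]
If $\pm b,\pm b'$ are the vectors of colour $c$, the singular values of $M_c$ are $\bigl||z_b|\pm|z_{b'}|\bigr|$. Using the Frobenius norm, put
\begin{gather*}
N_c:=|M_c|^2\,,\qquad y_c:=\sqrt{N_c^2-4(\det M_c)^2}=4|z_b||z_{b'}|\,,\\
\Pi_c:=|M_{c+1}M_{c+2}|^2\,,\qquad t:=\tr(M_1M_2M_3)\,.
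\end{gather*}
For symmetric $G$ and $H$, the average of $(\mathbf e^\top G\mathbf e)(\mathbf e^\top H\mathbf e)$ is $\frac18(\tr G\tr H+2\tr GH)$. This gives
\begin{equation}\label{eq:mom}
N=\sum N_c\,,\qquad T=6t\,,\qquad Q=\frac32N^2+\frac34\sum y_c^2+6\sum\Pi_c\,.
\end{equation}
We apply the Cauchy-Schwarz inequality to $t$, and to the traceless parts of $M_{c+1}^\top M_{c+1}$ and $M_{c+2}M_{c+2}^\top$, and obtain
\begin{equation}\label{eq:cs}
t^2\leq N_c\Pi_c\,,\qquad\sum\Pi_c\geq\frac{T^2}{4N}\,,\qquad|2\Pi_c-N_{c+1}N_{c+2}|\leq y_{c+1}y_{c+2}\,.
\end{equation}

We also use the periodic Schur form \cite{BGV}. If $t\neq0$, then $M_1M_2M_3$ has an eigenvector $v\in\C^2$ with nonzero eigenvalue. In unitary bases whose first vectors are parallel to $v$, $M_3v$ and $M_2M_3v$, the three matrices are upper triangular. Let $A_c,B_c$ be the squared moduli of the diagonal entries of $M_c$ in these bases; if $t=0$, put $A_c=B_c=0$. Then
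\begin{equation}\label{eq:schur}
\begin{gathered}
N_c\geq A_c+B_c\,,\qquad y_c\geq|A_c-B_c|\,,\qquad\Pi_c\geq A_{c+1}A_{c+2}+B_{c+1}B_{c+2}\,,\\
|t|\leq\sqrt{A_1A_2A_3}+\sqrt{B_1B_2B_3}\leq(2\Pi_1\Pi_2\Pi_3)^{1/4}\,,
\end{gathered}
\end{equation}
where the last step is H\"older's inequality. Below, $\sigma_1,\sigma_2,\sigma_3$ are the elementary symmetric functions of three variables.

\begin{lemma}
For every $z$,
\begin{align}
Q&\geq3\sum_{b\in\B}|z_b|^4+\frac{21}8\frac{T^2}N\,,\label{eq:aux}\\
Q&\geq\frac32N^2+\sqrt{\frac{3N}2}\,|T|\,.\label{eq:chord}
\end{align}
\end{lemma}

\begin{proof}
We have $3\sum_b|z_b|^4=\frac32\sum N_c^2-\frac34\sum y_c^2$. So by \eqref{eq:mom}
\[
Q-3\sum_b|z_b|^4=3\sigma_2(N_1,N_2,N_3)+\frac32\sum y_c^2+6\sum\Pi_c\,.
\]
By \eqref{eq:cs} and $y_c\leq N_c$,
\[
\frac92\sum\Pi_c\leq\frac94\sigma_2(N_1,N_2,N_3)+\frac94\sigma_2(y)\leq3\sigma_2(N_1,N_2,N_3)+\frac32\sum y_c^2\,.
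\]
Thus $Q-3\sum|z_b|^4\geq\frac{21}2\sum\Pi_c$, and \eqref{eq:aux} follows from \eqref{eq:cs}.

To prove \eqref{eq:chord} we may assume $t\neq0$. Put
\[
\mu_c:=N_{c+1}N_{c+2}\,,\qquad g_c:=\frac{2\Pi_c}{\mu_c}\,,\qquad s:=\frac{2t^2}{N_1N_2N_3}\,.
\]
By \eqref{eq:cs} and \eqref{eq:schur}, $s\leq g_c$ and $s^2\leq g_1g_2g_3$. Since $s\,\sigma_2(\mu)=2t^2N$, we have to show that
\begin{equation}\label{eq:goal}
Q-\tfrac32N^2\geq3\sqrt{3s\,\sigma_2(\mu)}\,.
\end{equation}
If $s\geq1$, the left-hand side is at least $3\sum\mu_cg_c\geq3\sqrt s\sum\mu_c$, which suffices.

If $s<1$, we can choose $r_c\in[s/g_c,1]$ with $r_1r_2r_3=s$, because $\prod(s/g_c)\leq s$. Then $g_c\geq r_{c+1}r_{c+2}$. Moreover $\sum y_c^2\geq\sigma_2(y)\geq\sum\mu_c(1-g_c)$ by \eqref{eq:cs}. Hence
\[
Q-\frac32N^2\geq\frac34\sum\mu_cd_c\,,\qquad d_c:=1+3r_{c+1}r_{c+2}\,.
\]
The form $\sigma_2$ has signature $(1,2)$, and the reverse Cauchy-Schwarz inequality for it reads
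\[
\Bigl(\sum\mu_cd_c\Bigr)^2\geq\sigma_2(\mu)\,D\,,\qquad D:=\Bigl(\sum d_c\Bigr)^2-2\sum d_c^2\,.
\]
We compute
\[
D-48s=3+6\sigma_2(r)+36\sigma_1(r)\sigma_3(r)-9\sigma_2(r)^2-48\sigma_3(r)\,.
\]
This is concave in each $r_c$; for instance, the coefficient of $r_1^2$ is $-9(r_2-r_3)^2$. At the points of $\{0,1\}^3$ it equals $3$ or $0$. So $D\geq48s$, and \eqref{eq:goal} follows.
\end{proof}

\begin{proposition}\label{prop:poly}
For every $\rho\in\R$ we have $\min V_\rho=e(\rho)$, and every nonzero minimizer is of type $S$, $C$ or $L$. In particular the minimizers form finitely many orbits.
\end{proposition}

\begin{proof}
We first minimize with $N>0$ fixed. Write $V_\rho=\rho N+\frac32N^2+Y$, so that $Y=Q-\frac32N^2-4T$. Let $T_C:=\sqrt{2/3}\,N^{3/2}$ be the value of $T$ for type $C$. Then $Y=N^2-4T_C$ for type $C$, and $Y=0$ for type $L$.

We will use the following remark. If all $y_c$ vanish, then at most one pair $\pm b$ of each colour has $z_b\neq0$. If in addition $T=T_C$, then $z$ is of type $C$, by the equality case in the inequality between arithmetic and geometric means.

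\emph{Step 1: $N\leq6$.} Define $\alpha,\beta\geq0$ by $\sum A_c=3\alpha^2$ and $\sum B_c=3\beta^2$. From $3\sigma_1\sigma_3\leq\sigma_2^2$ and $\sigma_2(A)\leq3\alpha^4$ we get
\[
6\sigma_2(A)-24\sqrt{\sigma_3(A)}\geq\psi(\alpha):=\min\{0,18\alpha^4-24\alpha^3\}\,.
\]
For $\alpha\leq1$, equality holds only if all $A_c$ equal $\alpha^2$. By \eqref{eq:mom} and \eqref{eq:schur},
\[
Y\geq R(\alpha,\beta):=\tfrac94(\alpha^2-\beta^2)^2+\psi(\alpha)+\psi(\beta)\,,\qquad\alpha^2+\beta^2\leq N/3\leq2\,.
\]
The function $\psi$ decreases strictly on $[0,1]$ and has its strict minimum at $1$. So a minimizer of $R$ on this quarter disc has $\alpha,\beta\leq1$, since otherwise truncation at $1$ lowers $R$. It also has $\alpha^2+\beta^2=N/3$, since otherwise we could lower $R$ by increasing the smaller variable, or both if they are equal.

Let $\widetilde R\geq R$ be obtained by using $18\alpha^4-24\alpha^3$ in place of $\psi(\alpha)$, and likewise for $\beta$. It agrees with $R$ at the minimizer. On the arc $\alpha^2+\beta^2=N/3$ it is a function of $\tau:=\alpha+\beta$, with derivative $9(\tau^2-N/3)(4-5\tau)$. Hence it is minimal only at an endpoint of the range of $\tau$, where $\alpha\beta=0$ or $\alpha=\beta$. The corresponding values are those of $Y$ for types $S$ and $C$, so the lower bound is attained.

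If $z$ attains it, the triangular forms are diagonal, each $M_c$ has singular values $\alpha,\beta$, and $t=\alpha^3+\beta^3$. If $\alpha=\beta$, then $z$ is of type $C$ by the remark. If, say, $\beta=0$, then $t=\alpha^3$ forces $M_c=\alpha\,\mathbf e(s_{c+1})\mathbf e(s_{c+2})^\top$ for some angles $s_i$, and $z$ is of type $S$.

\emph{Step 2: $6<N\leq\frac{32}3$.} If $T\leq T_C$, then \eqref{eq:chord} gives
\[
Y\geq-\bigl(4-\sqrt{3N/2}\bigr)T_C=N^2-4T_C\,.
\]
If $T\geq T_C$, then \eqref{eq:mom} and \eqref{eq:cs} give
\[
Y\geq\frac34\sum y_c^2+\frac{3T^2}{2N}-4T\geq N^2-4T_C\,,
\]
because $3T^2/(2N)-4T$ increases for $T\geq4N/3$, and $T_C>2N$. For $N<\frac{32}3$, equality requires $T=T_C$ and then $y_c=0$ for all $c$. So it holds only for type $C$.

\emph{Step 3: $N>\frac{32}3$.} By \eqref{eq:chord}, $Y\geq0$. Equality requires $T=0$ and $Q=\frac32N^2$, that is, $y_c=\Pi_c=0$ for all $c$. By \eqref{eq:cs} only one $N_c$ is then nonzero, and $z$ is of type $L$.

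These three steps show that $\min V_\rho=e(\rho)$. It remains to exclude minimizers with $N=\frac{32}3$. If there were one, the vectors of types $C$ and $L$ with this $N$ would both be minimizers. By \eqref{eq:amp} we would have both $\rho=-\frac{112}3$ and $\rho=-32$.
\end{proof}

\begin{lemma}\label{lem:hess}
At every minimizer of $V_\rho$, the kernel of the Hessian is the tangent space to the orbit.
\end{lemma}

\begin{proof}
If $0$ is a minimizer, then $\rho\geq\rho_0>0$ and the claim is clear. In the other cases, write $\B=\{v_i-v_j:i\neq j\}$, where $v_1,\dots,v_4$ are the vertices of a regular tetrahedron, and write $z_{ij}$ accordingly. With $W:=\sum_{i<j}|z_{ij}|^2$,
\[
V_\rho=12W^2+2\rho W-6\sum_{i<j}|z_{ij}|^4-48\sum\re z_{ij}z_{jl}z_{li}+48\sum\re z_{ij}z_{jl}z_{ln}z_{ni}\,.
\]
The last two sums run over the four faces and over the three $4$-cycles. By symmetry we may assume that the nonzero entries are all equal to $a$, and we perturb them as $a(1+x_e)e^{i\phi_e}$. The second order part of $V_\rho$ then splits into the blocks listed below, in which $\rho$ is eliminated by \eqref{eq:amp}. Their signs follow from \eqref{eq:range}. The block of constant $x$ is positive in all three cases, since $a_S>\frac2{15}$, $a_C>\frac15$ and $a_L>0$.

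\emph{Type $S$.} For $\sum x_e=0$ we find
\[
(72a^3-96a^4)|x|^2+48(a^3+a^4)\sum x_ex_{e'}\geq24a^3(2-5a)|x|^2\,,
\]
where the sum runs over the three pairs of opposite edges. Let $\varphi_1,\dots,\varphi_4$ be the sums of the phases around the coherently oriented faces, so that $\sum\varphi_i=0$. The $4$-cycles have phases $\varphi_i+\varphi_4$, $i\leq3$, whose squares add up to $\sum\varphi_i^2$. So the phase block is $24a^3(1-a)\sum\varphi_i^2$. It vanishes only if $\phi_{ij}=\psi_i-\psi_j$ for some numbers $\psi_i$, that is, along the orbit.

\emph{Type $C$}, on the face $123$. For $\sum x_e=0$ we find $24a^3(2-a)|x|^2$. The phase block is $24a^3(\phi_{12}+\phi_{23}+\phi_{31})^2$. The remaining entries contribute
\[
(12a^2+24a)\sum_{i\leq3}|z_{i4}|^2+48(a^2-a)\sum_{i<j\leq3}\re z_{i4}\overline{z_{j4}}\,,
\]
with eigenvalues $12a(5a-2)$ and $12a(4-a)$.

\emph{Type $L$}, on the edge $12$. The five other edges contribute
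\[
12a^2\sum|z_e|^2-48a\re(z_{23}z_{31}+z_{24}z_{41})\,,
\]
which is positive definite for $a>2$.
\end{proof}

\section{Results}

\subsection{A sharp inequality for eigenfunctions}

When (B) holds we write $\W=\W_0\oplus\W_1$, according to the value of $\theta$ on the frequencies. To $w\in\W_i$ we associate the amplitudes
\[
z_b(x):=\sum_{\varpi(\xi)=b}\widehat w(\xi)e^{i\xi\cdot x}\,,\qquad b\in\B\,.
\]
Then $w=\sum_bz_b$ and $z_{-b}=\overline{z_b}$. By (B), a product of at most four of these amplitudes has zero average unless their indices add up to zero. Therefore
\begin{equation}\label{eq:lift}
\av{w^2}=\av{N(z(\cdot))}\,,\qquad\av{w^3}=\av{T(z(\cdot))}\,,\qquad\av{w^4}=\av{Q(z(\cdot))}\,.
\end{equation}

\begin{lemma}\label{lem:one}
Assume {\rm(B)} and let $w\in\W_i$. Then $F_\rho(w)\geq e(\rho)$ for every $\rho\in\R$. If equality holds, then $w$ is congruent to $af_J(\cdot/\sqrt2)$ for some $a\geq0$ and some $J$. Moreover, in this case $q_w(v)>0$ for all $v\in\W_i$ outside the span of $\partial_1w,\partial_2w,\partial_3w$.
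\end{lemma}

\begin{proof}
By \eqref{eq:lift}, $F_\rho(w)=\av{V_\rho(z(\cdot))}$, so the inequality follows from Proposition~\ref{prop:poly}. If equality holds, then by continuity $z(x)$ stays in one orbit of minimizers. In particular each $|z_b|$ is constant.

A trigonometric polynomial of constant modulus has at most one frequency. Otherwise, the difference of its two extreme frequencies in a generic direction would be a frequency of its squared modulus. So $z_b(x)=z_b(0)e^{i\xi_b\cdot x}$ with $\xi_b\in\Sigma$ whenever $z_b\neq0$. If three such indices have zero sum, the product of their amplitudes is constant on the orbit, and hence the $\xi_b$ have zero sum. Thus the vectors $\xi_b$ are the oriented edges of a regular tetrahedron, of an equilateral triangle or of a segment. It follows that $\xi_b=Rb/\sqrt2$ for an orthogonal matrix $R$, and that $w(x)=f_{z(0)}(R^\top x/\sqrt2)$.

Let $v\in\W_i$ have amplitudes $Z_b$. By \eqref{eq:lift}, $2q_w(v)$ is the average of the Hessian of $V_\rho$ at $z(x)$, evaluated on $Z(x)$. So $q_w(v)\geq0$. If $q_w(v)=0$, then $Z(x)$ is tangent to the orbit for every $x$, by Lemma~\ref{lem:hess}. Hence $Z_b=0$ when $z_b=0$, and $Z_b\overline{z_b}$ is purely imaginary otherwise. In the second case, if $\omega$ is a frequency of $Z_b\overline{z_b}$, then so is $-\omega$. Thus $|\xi_b\pm\omega|=1$ for both signs, which gives $\omega=0$. So $Z_b$ is a constant multiple of $z_b$. Since $Z(0)$ is tangent to the orbit, $v$ is a directional derivative of $w$.
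\end{proof}

\begin{theorem}\label{thm:ineq}
Let $w$ be a real nonconstant eigenfunction of the Laplacian on a flat three-dimensional torus. Then
\[
\av{w^3}^2\leq\frac{16}{45}\av{w^2}\av{w^4}\,.
\]
Equality holds if and only if $w$ is a multiple of $f_S$ composed with a similarity of $\R^3$.
\end{theorem}

\begin{proof}
After a dilation, $w\in\W$. If $\Sigma$ contains no triangle, then $T=0$. Otherwise we apply Proposition~\ref{prop:res}.

In case (A), write $w=U+\overline U$, where $U$ has frequencies in $\Sigma^+:=\{\Theta=1\}$. Then
\[
T=2\re\av{U^3}\,,\qquad Q=6\|U^2\|^2+2\re\av{U^4}\,.
\]
Since $\Theta$ is odd and constant on triangles, $U^2$ has no frequency in $\Sigma^+$. So $U^2=U_1+U_2$, where $U_1$ has its frequencies in $-\Sigma^+$ and $U_2$ has none in $\Sigma$. Then $\av{U^4}=\av{U_2^2}$, whence $Q\geq6\|U_1\|^2$. Also $T^2\leq4\|U_1\|^2\|U\|^2=2N\|U_1\|^2$. Therefore
\begin{equation}\label{eq:A}
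T^2\leq\tfrac13NQ\,,
\end{equation}
which is strictly stronger than the claim.

In case (B), write $w=w_0+w_1$ with $w_i\in\W_i$. The properties of $\theta$ give
\begin{equation}\label{eq:split}
F_\rho(w)=F_\rho(w_0)+F_\rho(w_1)+6\|w_0w_1\|^2\,.
\end{equation}
Since $e(\rho_0)=0$, Lemma~\ref{lem:one} shows that $F_{\rho_0}\geq0$ on $\W$. So $\rho_0N-4sT+s^2Q\geq0$ for all $s\in\R$, and this is the inequality.

If equality holds, then $F_{\rho_0}(sw)=0$ for some $s\neq0$. By \eqref{eq:split} the product of the trigonometric polynomials $w_0$ and $w_1$ vanishes, so one of them does. By Lemma~\ref{lem:one}, $sw$ is congruent to $af_J(\cdot/\sqrt2)$ with $F_{\rho_0}(af_J)=0$, and so $J=S$. Conversely, $48^2=\frac{16}{45}\cdot12\cdot540$.
\end{proof}

\begin{proposition}\label{prop:wave}
Let $\rho\notin\{\rho_0,\rho_1,\rho_2\}$. Assume either that $\rho\geq\frac43$ and $\Lambda$ is arbitrary, or that $\Lambda$ is as in Lemma~\ref{lem:cubic}. Then $F_\rho\geq e(\rho)$ on $\W$. Every $w\in\W$ with $F_\rho(w)=e(\rho)$ is congruent to $w_\rho$ and nondegenerate.
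\end{proposition}

\begin{proof}
Under the second assumption $\W=\W_0$, and we apply Lemmas~\ref{lem:one} and~\ref{lem:thr}. For $\rho>\rho_0$, Theorem~\ref{thm:ineq} gives $F_\rho\geq(\rho-\rho_0)N$, and $0$ is nondegenerate. So let $\frac43\leq\rho<\rho_0$. If there is no triangle, or if (A) holds, then \eqref{eq:A} gives $F_\rho\geq0>e(\rho)$. We may therefore assume (B).

\emph{Step 1: a second inequality.} Let $z$ and $z'$ be the amplitudes of $w_0$ and $w_1$. Suppose that $z_bz_b'$ and $z_{b'}z'_{b''}$ have a frequency in common. This gives a quadrilateral on which $\varpi$ takes the values $b,b,-b',-b''$. By (B) we have $b'+b''=2b$, hence $b'=b''=b$. So $z_bz_b'$ is orthogonal to all the other terms of $w_0w_1=\sum z_{b'}z'_{b''}$, and
\[
\|w_0w_1\|^2\geq\sum_b\av{|z_b|^2|z_b'|^2}\,.
\]
Together with $Q=\av{w_0^4}+\av{w_1^4}+6\|w_0w_1\|^2$, \eqref{eq:lift} and \eqref{eq:aux}, this yields
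\[
Q\geq3\sum_{b\in\B}\Av{\bigl(|z_b|^2+|z_b'|^2\bigr)^2}+\frac{21}8\Av{\frac{T(z)^2}{N(z)}+\frac{T(z')^2}{N(z')}}\,.
\]
By the Cauchy-Schwarz inequality we conclude that
\begin{equation}\label{eq:second}
Q\geq\frac14N^2+\frac{21}8\frac{T^2}N\,.
\end{equation}

\emph{Step 2: minimality.} Since $\frac{64}{49}<\rho<\frac{64}{45}$, the amplitude $a:=a_S(\rho)$ lies in $(\frac8{45},\frac4{21})$. Put $\beta:=1/(2a)$ and $\alpha:=\frac{15}4-\frac43\beta\in(0,\frac14)$. We add \eqref{eq:second} with weight $4\alpha$ to the inequality $Q\geq\frac{45}{16}T^2/N$ with weight $1-4\alpha$. The result is $Q\geq\alpha N^2+\beta T^2/N$. By \eqref{eq:amp}, for $w\neq0$,
\[
F_\rho(w)\geq\alpha(N-12a^2)^2+\beta\frac{(T-4aN)^2}N-144\alpha a^4\,,
\]
and $-144\alpha a^4=96a^3-540a^4=e(\rho)$. If $F_\rho(w)=e(\rho)$, then $N=12a^2$, $T>0$, and equality holds in Theorem~\ref{thm:ineq}. Hence $w$ is congruent to $w_\rho$.

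\emph{Step 3: nondegeneracy.} The frequencies of such a $w$ are connected by triangles, so $w$ lies in one of the two subspaces, say $\W_0$. For $v=v_0+v_1$ with $v_i\in\W_i$, the properties of $\theta$ give
\[
q_w(v)=q_w(v_0)+\rho\|v_1\|^2+6\|wv_1\|^2\,.
\]
We conclude by Lemma~\ref{lem:one}.
\end{proof}

\subsection{From convergence to exact periodicity}

Fix a lattice $\Lambda$, and sequences $\lambda_j\to\infty$, $\rho^{(j)}\to\rho$ and matrices $D_j\to\mathrm{Id}$. For $\Lambda$-periodic $v\in H^1$ with zero average, put
\[
\E_j(v):=\E_{\lambda_j,\rho^{(j)}}(v\circ D_j^{-1})\,.
\]
For $w\in\W$ and $r>0$, let $\U_r(w)$ be the convex set of those $v$ which are orthogonal to $\partial_1w,\partial_2w,\partial_3w$ and satisfy $\|v-w\|_{H^1}<r$.

\begin{proposition}\label{prop:exact}
Let $v_j$ be a global minimizer of $\E_j$.
\begin{itemize}
\item[(i)] A subsequence converges in $C^2$ to some $w\in\W$, and along it $F_\rho(w)\leq\liminf\E_j(v_j)$.
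\item[(ii)] If $w\in\W$ is nondegenerate, there is $r>0$ such that, for $j$ large, $\U_r(w)$ contains at most one minimizer of $\E_j$.
\item[(iii)] If $v_j\to w$ in $C^2$ and $w$ is nondegenerate, then suitable translates of the $v_j$ converge to $w$ in $C^2$ and, for $j$ large, belong to $\U_r(w)$ and have all the periods of $w$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $v=v^\parallel+v^\perp$, where $v^\parallel$ is the projection on the finite dimensional space $\W$. In $\E_j$, the multiplier coming from the first term of \eqref{eq:resc} is nonnegative. For $j$ large and $\xi\in\Gamma\setminus(\Sigma\cup\{0\})$, it is at least $c\lambda_j(1+|\xi|^2)$, with $c>0$ depending only on $\Lambda$.

(i) From $\E_j(v_j)\leq\E_j(0)=0$ we get $\av{v_j^4}+\lambda_j\|v_j^\perp\|_{H^1}^2\leq C$. So $v_j$ is bounded in $H^1$, and hence in $L^6$. The Euler-Lagrange equation gives $\|v_j^\perp\|_{H^2}\leq C/\lambda_j$. Since $H^2$ is an algebra, the same equation then gives $\|v_j^\perp\|_{H^4}\leq C/\lambda_j$. Thus $v_j^\perp\to0$ in $C^2$, and (i) follows.

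(ii) Let $v$ be orthogonal to the derivatives of $w$; then so is $v^\parallel$. By nondegeneracy and the embedding $H^1\subset L^4$, the second variation of $\E_j$ at a point of $\U_r(w)$, $r\leq1$, in the direction $v$, is at least
\[
c\lambda_j\|v^\perp\|_{H^1}^2+c\|v^\parallel\|^2-C\|v^\perp\|^2-C\bigl(r+|\rho^{(j)}-\rho|\bigr)\|v\|_{H^1}^2\,.
\]
For $r$ small and $j$ large this is positive when $v\neq0$. So $\E_j$ is strictly convex on $\U_r(w)$.

(iii) Replace $v_j$ by its translate closest to $w$ in $L^2$. It is orthogonal to the derivatives of $w$. It still converges to $w$ in $C^2$, because $v_j^\perp\to0$ in $C^2$. If $h$ is a period of $w$, then $v_j(\cdot+h)$ is also a minimizer in $\U_r(w)$. By (ii) it equals $v_j$.
\end{proof}

\subsection{Periodic global minimizers}

We can now prove the main result. Recall that $\kappa$ and $\rho$ are defined in \eqref{eq:par}.

\begin{theorem}\label{thm:main}
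Let $k\geq1$ be an integer, put $\kappa_k:=2\sqrt2\pi k$, and let $I\subset\R\setminus\{\rho_0,\rho_1,\rho_2\}$ be compact. Assume at least one of the following:
\begin{itemize}
\item $I\subset[\frac43,\infty)$;
\item $k$ has no prime factor congruent to $5$ or $7$ modulo $8$.
\end{itemize}
Then for every $\delta>0$ there is $\eta>0$ with the following property. If
\begin{equation}\label{eq:region}
0<|m|<\eta\,,\qquad|\kappa-\kappa_k|<\eta|m|\,,\qquad\rho\in I\,,
\end{equation}
then all global minimizers of $OK_\varepsilon$ on $\T^3=\R^3/\Z^3$ with average $m$ are congruent to one another. One of them, $u$, satisfies
\[
\bigl\|1-u/m-w_\rho(\kappa_k\,\cdot)\bigr\|_{C^2}<\delta
\]
and is invariant under every isometry of $\R^3$ that preserves $w_\rho(\kappa_k\,\cdot)$. In particular $u$ is $1/k$-periodic, and:
\begin{itemize}
\item for $\rho>\rho_0$, $u\equiv m$;
\item for $\rho_1<\rho<\rho_0$, $u$ has all the symmetries of the bcc lattice $\frac1k\bigl(\Z^3\cup(\Z+\frac12)^3\bigr)$;
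\item for $\rho_2<\rho<\rho_1$, $u$ is constant in the direction $(1,1,1)$ and has hexagonal symmetry in the orthogonal plane;
\item for $\rho<\rho_2$, $u$ depends only on $x_1-x_2$.
\end{itemize}
\end{theorem}

\begin{proof}
Take parameters satisfying \eqref{eq:region} with $\eta=\eta_j\to0$, and minimizers $u_j$. It is enough to prove the conclusions for $j$ large along a subsequence. So we may assume that $\rho^{(j)}\to\rho\in I$. Then $w_{\rho^{(j)}}\to w_\rho$, and for $j$ large these functions have the same symmetries.

Let $\Lambda:=\kappa_k\Z^3$, and let $D_j$ be the scalar matrix which multiplies by the ratio between the $j$-th value of $\kappa$ and $\kappa_k$. By \eqref{eq:resc}, the function $v_j:=1-u_j(\cdot/\kappa_k)/m_j$ minimizes $\E_j$. We have $w_\rho\in\W$, and \eqref{eq:region} gives $\lambda_j|D_j-\mathrm{Id}|^2\to0$. Hence $\E_j(w_\rho)\to e(\rho)$. By Proposition~\ref{prop:exact}(i), along a subsequence $v_j\to w\in\W$ with $F_\rho(w)\leq e(\rho)$.

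By Proposition~\ref{prop:wave}, $w\circ g=w_\rho$ for an isometry $g$, and both $w$ and $w_\rho$ are nondegenerate. Translate $v_j$ as in Proposition~\ref{prop:exact}(iii), and put $\widetilde v_j:=v_j\circ g$. This function has all the periods of $w_\rho$, so it is $\Lambda$-periodic. Since $D_j$ is scalar, it has the same energy as $v_j$. Thus $\widetilde v_j$ is a minimizer of $\E_j$. It converges to $w_\rho$ in $C^2$ and belongs to $\U_r(w_\rho)$ for $j$ large.

If an isometry $g'$ preserves $w_\rho$, then $\widetilde v_j\circ g'$ is a minimizer in $\U_r(w_\rho)$ for the same reasons. By Proposition~\ref{prop:exact}(ii) it equals $\widetilde v_j$. Finally, the same construction applied to a second sequence of minimizers also leads to minimizers in $\U_r(w_\rho)$, and hence to the same functions $\widetilde v_j$. This proves that the minimizers are congruent.
\end{proof}

\begin{remark}
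For small $m\neq0$, the numbers $(\kappa,\rho,m)$ are local coordinates in the space of parameters $(\varepsilon,\gamma,m)$. So if $I$ has interior points, \eqref{eq:region} contains a nonempty open set. In this region $\varepsilon$ is of order $1/k$ and $\gamma$ is of order $k^3$.

The minority phase $\{mu<0\}$ is close to $\{w_\rho(\kappa_k\,\cdot)>1\}$. The critical values of $f_S$ are $-4$, $0$ and $12$, the last being attained at nondegenerate maxima, and $0<1/a_S<12$. Hence in the bcc regime, for $\delta$ small, the minority phase consists of exactly $2k^3$ congruent droplets, each diffeomorphic to a ball.
\end{remark}

In computations of phase diagrams the period cell is usually optimized too. The first ordered phase does not change.

\begin{corollary}\label{cor:cell}
Let $\mathcal K$ be a compact set of lattices, one of which consists of periods of $f_S(\cdot/\sqrt2)$. Fix $\rho\geq\frac43$ with $\rho\neq\rho_0$, and fix $\delta>0$. For $m\neq0$ small enough, let $(\T,u)$ minimize $OK_\varepsilon(u)/|\T|$ among all tori $\T=\R^3/\kappa^{-1}\Lambda$ with $\Lambda\in\mathcal K$ and all $u\in H^1(\T)$ with average $m$. Write $u=m(1-w(\kappa\,\cdot))$.

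If $\rho>\rho_0$, then $u\equiv m$. If $\rho<\rho_0$, there is an affine map $g$, whose linear part is within $\delta$ of an orthogonal matrix, such that $w\circ g$ is periodic with respect to the bcc lattice of periods of $w_\rho$ and $\|w\circ g-w_\rho\|_{C^2}<\delta$.
\end{corollary}

\begin{proof}
Let $m_j\to0$. Along a subsequence, the optimal lattices are of the form $D_j\Lambda$ with $D_j\to\mathrm{Id}$. Since $w_\rho$ is a competitor, the minimal value of \eqref{eq:resc} is at most $e(\rho)$. Propositions~\ref{prop:exact}(i), \ref{prop:wave} and~\ref{prop:exact}(iii) now give the claim. When the limit is $0$, every vector is a period, and so $w=0$.
\end{proof}

\begin{remark}
The condition on the prime factors of $k$ is used only to make $\theta$ constant. For the other values of $k$ we do not know whether Theorem~\ref{thm:main} holds for all $\rho<\frac43$; what is missing is a better lower bound for the last term in \eqref{eq:split}. On general tori the transition at $\rho_2$ should not be expected to be direct, since Ranjan and Morse \cite{RM} found, in the same Landau theory, an orthorhombic network phase between cylinders and lamellae. Finally, (Q1) is available because the frequencies lie in a lattice. Our argument therefore does not cover quasiperiodic waves, which would have to be controlled in order to make $\eta$ independent of $k$.
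\end{remark}

\end{document}
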